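\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainCor}[MainThm]{Corollary}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{examps}{Examples}

\newcommand{\G}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\be}{\begin{enumerate}[{(}a{)}]}
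\newcommand{\ee}{\end{enumerate}}
\let\le=\leqslant \let\leq=\leqslant
\let\ge=\geqslant \let\geq=\geqslant

\begin{document}
\title[Coherence of enveloping algebras]{Coherence of enveloping algebras of Lie algebras of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the enveloping algebra of a Lie algebra of vector fields in characteristic zero is a coherent ring if and only if the Lie algebra is locally finite. The vector fields may be algebraic, formal, analytic or smooth, in any finite number of variables. More generally, the result holds for every Lie subalgebra of a Lie--Rinehart algebra that is finitely generated as a module.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
A ring is \emph{left coherent} if all of its finitely generated left ideals are finitely presented. This is the condition under which kernels of maps between finitely presented modules are again finitely presented, so it is the natural thing to ask of a ring that fails to be Noetherian. For the enveloping algebra $U(L)$ of a Lie algebra $L$, the antipode shows that left and right coherence are equivalent.

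It is a long-standing conjecture \cite{AS,SW} that $U(L)$ is Noetherian only if $L$ is finite dimensional. Coherence is more common. It holds when $L$ is \emph{locally finite}, that is, when every finitely generated subalgebra of $L$ is finite dimensional. It also holds for free Lie algebras, and for many Lie algebras built by amalgamation \cite{KMP}.

Sierra and Timmins \cite[Question 1.1]{ST} ask for which $L$ the ring $U(L)$ is coherent. They settle the case of loop algebras, and that of the simple $\mathbb{Z}$-graded Lie algebras of polynomial growth other than the two Witt algebras. Their proofs that an enveloping algebra is not coherent rest on locating a copy of one particular metabelian Lie algebra which is not finitely presented. In this paper we answer their question for all Lie algebras of vector fields in characteristic zero, with no assumption of grading, simplicity or polynomial growth.

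\subsection{Lie algebras of finite rank}\label{FinRank}
Let $k$ be a field of characteristic zero and let $A$ be a commutative $k$-algebra. A \emph{Lie--Rinehart algebra over $A$} \cite{Rin} is an $A$-module $\G$ carrying a $k$-bilinear Lie bracket and an $A$-linear Lie homomorphism $\G\to\Der_k(A)$, subject to the rule $[x,ay]=a[x,y]+x(a)y$.

\begin{defn} A Lie algebra over $k$ has \emph{finite rank} if it is isomorphic to a $k$-Lie subalgebra of a Lie--Rinehart algebra $\G$ over some $A$, where $\G$ is finitely generated as an $A$-module.
\end{defn}

No condition is placed on $A$, and the subalgebra need not be an $A$-submodule. The symbol $U(L)$ will always mean the ordinary enveloping algebra over $k$.

\begin{examps} Every subalgebra of each of the following has finite rank:
\be
\item the formal vector fields $\bigoplus_{i=1}^n k[[t_1,\ldots,t_n]]\partial_i$;
\item $\Der_k(A)$, for any finitely generated commutative $k$-algebra $A$;
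\item the analytic vector fields on a connected real or complex analytic manifold, by Taylor expansion at a point;
\item the smooth vector fields on a manifold, or more generally the smooth sections of a Lie algebroid;
\item $\fr{gl}_n(A)$, for any commutative $k$-algebra $A$.
\ee
\end{examps}

\subsection{Main results}

\begin{MainThm}\label{Main} Let $L$ be a Lie algebra of finite rank over a field of characteristic zero. Then $U(L)$ is coherent if and only if $L$ is locally finite.
\end{MainThm}

Thus if finitely many vector fields generate an infinite dimensional Lie algebra, then the enveloping algebra of that Lie algebra is never coherent. Free Lie algebras show that the hypothesis on the rank cannot be dropped. The smallest instances of the Theorem answer \cite[Question 1.9(a)]{ST}.

\begin{MainCor}\label{Witt} The enveloping algebras of $\Der k[t]$, of $\Der k[t,t^{-1}]$ and of the Virasoro algebra are not coherent.
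\end{MainCor}

Theorem \ref{Main} also contains the conjecture on Noetherian enveloping algebras for the whole class.

\begin{MainCor}\label{Noeth} If $L$ has finite rank and $U(L)$ is Noetherian, then $L$ is finite dimensional.
\end{MainCor}

We do not consider graded coherence, or fields of positive characteristic.

\subsection{Completions and frames}
The argument takes place over the non-archimedean field $K=k((\pi))$. For every $L$-module $Y$, the space $Y((\pi))$ is a module over the $\pi$-adically completed enveloping algebra of the Lie lattice $k[[\pi]]\otimes L$, and the rescaled lattice $\pi k[[\pi]]\otimes L$ acts on $Y[[\pi]]$ by zero modulo $\pi$. We twist these modules by characters of a finitely generated subalgebra $\h$, defined over the algebraic Laurent series. Coherence of $U(L)$ implies that if, for a given character, all the twisted modules have no cohomology in degrees $0$ and $1$, then they have no cohomology at all.

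On the other hand, an infinite dimensional image of $L$ in a simple linearly compact Lie algebra can be moved in a family over a curve. Taking many independent points near infinity on that curve produces a subalgebra $\h$ with many characters, each of which supports a class in $H^1$. We call this configuration a \emph{frame}. A polynomial identity of $L$ shows that a sum of sufficiently many of these characters supports no such class. Using Ramsey's Theorem we then find classes in $H^1$ whose Massey products all lie in groups that vanish by coherence. They assemble into a triangular representation of $\h$, whose reduction modulo $\pi$ violates the same identity.

\subsection{Related work}
The closest earlier work is \cite{ST}. On the Noetherian question, Sierra and Walton \cite{SW} treated the Witt algebra, Buzaglo \cite{Buz} the vector fields on an affine curve, Buzaglo and Ingalls \cite{BI} the subalgebras of these, and Bell and Buzaglo \cite{BB} full derivation algebras; see also \cite{AM,Mat}.

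Several of our tools are adapted from elsewhere. The counting in Section \ref{Gen} is of the kind used for generic vector fields by Kirillov and Kontsevich \cite{KK} and by Razmyslov \cite{Raz}, and the resulting identity has the shape of the customary identities of Farkas \cite{Far}. Proposition \ref{CodimOne} is a homological variant of theorems of Wasserman \cite{Was} and of Bryant and Groves \cite{BG} on finitely presented Lie algebras. The criterion in Section \ref{Laurent} is a low degree form of Ranicki's criterion for finite domination \cite{Ran}. For completed enveloping algebras of Lie lattices and the technique of rescaling a lattice, see \cite{AW}. The relation between Massey products and triangular representations is due to Dwyer \cite{Dwy} in the case of groups. The one deep result that we quote is Cartan's classification of primitive Lie algebras, which is recalled in \S\ref{Models}.

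\subsection{Structure of the paper}
Section \ref{Gen} collects the consequences of finite rank that we need. In Section \ref{Ideals} we show that coherence forces ideals of finite codimension to be finitely generated. Section \ref{Laurent} proves the vanishing theorem for Laurent series coefficients, and Section \ref{Frames} uses it to bound the size of a frame. Frames of every size are constructed in Section \ref{Simple}, and the main results are deduced in Section \ref{Proofs}.

\subsection{Conventions}
The field $k$ has characteristic zero, and from Section \ref{Laurent} onwards it is algebraically closed unless we say otherwise. Unadorned tensor products are over $k$, and $L_E:=E\otimes L$ for a field extension $E$ of $k$. Modules are left modules. A statement is referred to by the number of the subsection that contains it.

\section{Generalities}\label{Gen}

\subsection{Coherent enveloping algebras}\label{Basic}
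Coherence descends along faithfully flat ring extensions. It ascends to extensions that are free of finite rank as modules, and to directed unions of coherent subrings over which the union is flat; see \cite[\S 2]{ST}. Since $U(L)$ is free over the enveloping algebra of any subalgebra, we have the following well-known

\begin{lem}
\be
\item If $L$ is locally finite, then $U(L)$ is coherent.
\item If $U(L)$ is coherent, then so is $U(H)$ for every subalgebra $H$ of $L$.
\item If $U(L)$ is coherent, then so is $\overline{k}\otimes U(L)$.
\ee
\end{lem}

\subsection{Expanding Lie monomials}\label{Expand}
Let $\G$ be a Lie--Rinehart algebra over $A$, generated as an $A$-module by $g_1,\ldots,g_r$. Fix $c_{ij}^l\in A$ with $[g_i,g_j]=\sum_l c_{ij}^lg_l$. For $\alpha\in\mathbb{N}^r$ let $g^\alpha$ be the operator $g_1^{\alpha_1}\cdots g_r^{\alpha_r}$ on $A$. Let
\[x_a=\sum_{i=1}^r b_{ai}g_i\qquad (1\le a\le q,\ b_{ai}\in A)\]
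be elements of $\G$. We consider commutative monomials in the symbols $g^\alpha b_{ai}$ and $g^\alpha c_{ij}^l$, to which we give \emph{weights} $|\alpha|$ and $|\alpha|+1$ respectively. Such a monomial has \emph{type} $(a_1,\ldots,a_N)$ if it has exactly $N$ factors of the form $g^\alpha b_{ai}$, and their indices $a$ are $a_1,\ldots,a_N$ in some order. We use the same notation for a monomial and for its value in $A$.

\begin{lem} Every Lie monomial in $x_{a_1},\ldots,x_{a_N}$ is a $k$-linear combination of elements $\mu g_i$, where $\mu$ is a monomial of type $(a_1,\ldots,a_N)$ and weight $N-1$. The coefficients may be chosen independently of the $b_{ai}$.
\end{lem}
\begin{proof} We first claim that a word of length $n$ in the $g_i$ acts on $A$ as $\sum_{|\beta|\le n}P_\beta g^\beta$, where $P_\beta$ is a polynomial of weight $n-|\beta|$ in the $g^\alpha c_{ij}^l$. Indeed, interchanging two adjacent letters in $wg_ig_jw'$ changes this operator by $\sum_l w\circ c_{ij}^l\circ g_lw'$. By the Leibniz rule this is a sum of terms $w_1(c_{ij}^l)\,w_2g_lw'$, where the lengths of $w_1$ and $w_2$ add up to that of $w$. The words $w_1$ and $w_2g_lw'$ have length less than $n$, so the claim follows by induction.

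Hence $g_i$ sends a monomial to a combination of monomials of the same type and of weight one greater, with coefficients independent of the $b_{ai}$. The Lemma follows by induction on $N$ from
\[[\mu g_i,\nu g_j]=\mu\,g_i(\nu)\,g_j-\nu\,g_j(\mu)\,g_i+\sum_l\mu\nu c_{ij}^l\,g_l.\qedhere\]
\end{proof}

\subsection{Growth and identities}\label{Count}
A \emph{pairing} $\Pi$ of $\{1,\ldots,2m\}$ is a partition of this set into pairs, written $(a_1,b_1),\ldots,(a_m,b_m)$ with $a_l<b_l$ and $a_1<\cdots<a_m$.

\begin{prop} Let $H$ be the $k$-Lie subalgebra of $\G$ generated by $x_1,\ldots,x_q$, and let $H_{\le d}$ be the span of the Lie monomials of length at most $d$ in these generators.
\be
\item The series $\sum_d\dim(H_{\le d})z^d$ converges for $0<z<1$.
\item If all the $b_{ai}$ lie in a nil ideal of $A$ that is stable under $\G$, then $H$ is nilpotent.
\item There exist $m\ge1$ and scalars $c_\Pi\in k$, not all zero, such that
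\begin{equation}\label{Id}
\sum_\Pi c_\Pi\,\ad[y_{a_1},y_{b_1}]\cdots\ad[y_{a_m},y_{b_m}]\,(y)=0
\end{equation}
for all $y_1,\ldots,y_{2m},y\in\G$. Here $\Pi$ runs over the pairings of $\{1,\ldots,2m\}$.
\ee
\end{prop}
\begin{proof} (a) Give both $g^\alpha b_{ai}$ and $g^\alpha c_{ij}^l$ the degree $|\alpha|+1$. The number of symbols of degree $d$ is bounded by a polynomial in $d$. So the generating function of the monomials by degree, which is the product of $(1-z^{\deg})^{-1}$ over all symbols, converges for $0<z<1$. By Lemma \ref{Expand}, Lie monomials of length $N$ involve only monomials of degree $2N-1$, and (a) follows.

(b) Consider a monomial of weight $N-1$ with $N$ factors $g^\alpha b_{ai}$. At least $N/2$ of these factors have $|\alpha|\le1$. The finitely many elements $g^\alpha b_{ai}$ with $|\alpha|\le 1$ generate a nilpotent ideal, so the monomial vanishes when $N$ is large.

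(c) Let $\gamma(z)$ be the generating function, by weight, of the monomials in the $g^\alpha c_{ij}^l$. It converges for $0<z<1$ as in (a). The number of monomials of type $(1,\ldots,N)$ and weight $N-1$ is the coefficient of $z^{N-1}$ in $r^N(1-z)^{-rN}\gamma(z)$, so it is at most $(2^{r+1}r)^N\gamma(1/2)$. By Lemma \ref{Expand}, there is therefore a constant $C$ such that the multilinear Lie monomials span a $k$-vector space of maps $\G^N\to\G$ of dimension at most $C^N$. There are $1\cdot3\cdots(2m-1)$ pairings, and this exceeds $C^{2m+1}$ for large $m$.
\end{proof}

\section{Ideals of finite codimension}\label{Ideals}
In this section $H$ is a finitely generated Lie algebra of finite rank such that $U:=U(H)$ is coherent. Every finitely generated subalgebra of $H$ satisfies the same hypotheses, by Lemma \ref{Basic}(b).

\subsection{Codimension one}\label{CodimOne}
\begin{prop} Every ideal $I$ of codimension one in $H$ is finitely generated as a Lie algebra.
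\end{prop}
\begin{proof} Choose $x\in H\setminus I$ and a finite dimensional subspace $V\subset I$ which together generate $H$. Let $I_n$ be the subalgebra generated by the $(\ad x)^jV$ with $j\le n$. Since $kx+\bigcup I_n$ is a subalgebra containing the generators, $I=\bigcup I_n$.

The modules $M_n:=U/UI_n$ are finitely presented. As $[x,I_n]\subset I_{n+1}$, right multiplication by $x$ induces a $U$-linear map $M_n\to M_{n+1}$. Its kernel $Z_n$ is finitely generated because $U$ is coherent.

The natural projection maps $Z_n$ onto $Z_{n+1}$. Indeed, if $ux\in UI_{n+2}$ then there are $u_j\in U$ and $v_j\in(\ad x)^{n+1}V$ such that
\[ux\equiv\sum u_j[x,v_j]\equiv-\sum u_jv_jx \pmod{UI_{n+1}}.\]
So $u+\sum u_jv_j$ represents an element of $Z_n$, and it has the same image as $u$ in $M_{n+1}$. Now $\varinjlim Z_n$ is the kernel of multiplication by $x$ on $U/UI=k[x]$, which is zero. Since $Z_0$ is finitely generated, $Z_n=0$ for all large $n$. Fix such an $n$; it will be enough to show that $I_n=I_{n+1}$.

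Filter $H$ and $U$ by length in the generators, and put
\[P_n(z):=\sum_{d\ge0}\dim\big(\text{image of $U_{\le d}$ in $M_n$}\big)z^d.\]
Apply the Poincar\'e--Birkhoff--Witt Theorem to a basis of $H$ that is compatible with the filtration and contains a basis of $I_n$, placed last. This gives
\[P_n(z)=(1-z)^{-1}\prod_{d\ge1}(1-z^d)^{-(\dim\gr_dH-\dim\gr_dI_n)},\]
which converges for $0<z<1$ by Proposition \ref{Count}(a). Because $Z_n=0$ we have $zP_n(z)\le P_{n+1}(z)$. If $I_n\ne I_{n+1}$, then $\gr_dI_n\ne\gr_dI_{n+1}$ for some $d\ge1$, and the product formula gives $P_{n+1}(z)\le(1-z^d)P_n(z)$. Thus $z\le1-z^d$ for all $0<z<1$, which is absurd.
\end{proof}

\subsection{The general case}\label{FinCodim}
\begin{thm} Every ideal $I$ of finite codimension in $H$ is finitely generated as a Lie algebra.
\end{thm}
\begin{proof} Let $x_1,\ldots,x_n$ be a basis of a complement $X$ to $I$. Choose a finite dimensional $V\subset I$ such that $V+X$ generates $H$ and contains $[X,X]$. Let $I_0$ be the subalgebra generated by $V$, and let $I_j$ be the smallest subalgebra that contains $I_{j-1}$ and is stable under $\ad x_j$. If $I_{j-1}$ is finitely generated then so is $kx_j+I_j$, and hence so is $I_j$ by Proposition \ref{CodimOne}. So it suffices to show that $I_n=I$.

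Let $J_d$ be the subalgebra generated by all $wV$, where $w$ is a word of length at most $d$ in the $\ad x_i$. We show that $J_d\subset I_n$ by induction on $d$. If $w$ has length $d$ and $v\in V$, then interchanging two adjacent letters changes $wv$ by $w'\ad[x_i,x_j]\,w''v$, where $w'$ and $w''$ have total length $d-2$. This element lies in $J_{d-1}$, because $[x_i,x_j]\in V+X$ and the $\ad x_i$ are derivations. So modulo $J_{d-1}$ we may assume that $wv=(\ad x_n)^{a_n}\cdots(\ad x_1)^{a_1}v$, and this lies in $I_n$.

Finally $X+\bigcup J_d$ is a subalgebra containing $V+X$, so it equals $H$. Therefore $I=\bigcup J_d=I_n$.
\end{proof}

Applying the Theorem to successive terms of the derived series gives the following

\begin{cor} The Lie algebra $[H,H]$ is finitely generated, and every soluble quotient of $H$ is finite dimensional.
\end{cor}

\section{Cohomology with Laurent series coefficients}\label{Laurent}

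\subsection{Detecting finite generation}\label{Detect}
Let $U$ be a $k$-algebra and let $s$ be a central variable. For every $U$-module $Y$, the space $Y((s^{-1}))$ of Laurent series in $s^{-1}$ with coefficients in $Y$ is a $U[s]$-module.

\begin{lem} A finitely generated $U[s]$-module $Q$ is finitely generated over $U$ if and only if $\Hom_{U[s]}(Q,Y((s^{-1})))=0$ for all $U$-modules $Y$.
\end{lem}
\begin{proof} If $Q$ is finitely generated over $U$, then its image under any such map lies in $s^nY[[s^{-1}]]$ for some $n$. The image is stable under $s$, so it is zero.

Conversely, let $Q_0$ be the $U$-span of a finite generating set of $Q$, and let $Y$ be the quotient of $Q[s^{-1}]$ by $\sum_{n\le0}s^nQ_0$. For $q\in Q$ the class $\overline{s^nq}\in Y$ vanishes when $n\ll0$, so
\[q\mapsto\sum_{n\in\mathbb{Z}}\overline{s^nq}\;s^{-n}\]
is a $U[s]$-linear map $Q\to Y((s^{-1}))$. If it is zero, then $sQ_0\subset\sum_{n\le0}s^nQ_0$ in $Q[s^{-1}]$. Hence $s^{N+1}Q_0\subset\sum_{n=0}^Ns^nQ_0$ in $Q$ for some $N$, and the last sum is all of $Q$.
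\end{proof}

\subsection{Higher Ext groups}\label{HigherExt}
\begin{prop} Let $U$ be left coherent, and let $M$ be a finitely presented $U[s]$-module. If $\Ext^i_{U[s]}(M,Y((s^{-1})))$ vanishes for all $Y$ when $i=0$ and $i=1$, then it vanishes for all $Y$ and all $i$.
\end{prop}
\begin{proof} Let $M'$ be any $U[s]$-module that is finitely generated over $U$. Choose a surjection $U^d\to M'$ and lift the action of $s$ to a $U$-linear endomorphism $\tau$ of $U^d$. This turns $U^d$ into a $U[s]$-module $P$, with exact sequences
\[0\to Q\to P\to M'\to0\quad\text{and}\quad0\to U[s]^d\xrightarrow{s-\tau}U[s]^d\to P\to0.\]
The matrix $s-\tau$ acts bijectively on $Y((s^{-1}))^d$, by the geometric series. So $\Ext^i_{U[s]}(P,Y((s^{-1})))=0$ for all $i$, and
\begin{equation}\label{Shift}
\Ext^{i+1}_{U[s]}(M',Y((s^{-1})))\cong\Ext^i_{U[s]}(Q,Y((s^{-1})))\quad\text{for all }i\ge0.
\end{equation}

By Lemma \ref{Detect} we may take $M'=M$. Then $Q$ is finitely generated over $U[s]$, since $M$ is finitely presented. By \eqref{Shift} with $i=0$ and Lemma \ref{Detect}, it is finitely generated over $U$. Thus $M$ is finitely presented over $U$.

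Whenever $M'$ is finitely presented over $U$, so is $Q$, because $U$ is coherent. By Lemma \ref{Detect}, \eqref{Shift} and induction on $i$, all the Ext groups in question vanish for every such $M'$.
\end{proof}

\subsection{Twisting by a character}\label{Vanish}
We will use the following notation from now on:
\begin{itemize}
\item $K=k((\pi))$ and $\cO=k[[\pi]]$,
\item $\FF$ is the field of elements of $K$ that are algebraic over $k(\pi)$.
\end{itemize}
Let $L$ be a Lie algebra over $k$ and let $Y$ be an $L$-module. Then $Y((\pi))$ is an $L_K$-module. Given an $\FF$-subalgebra $\h$ of $L_\FF$ and a \emph{character} $\chi$, that is, a homomorphism of $\FF$-Lie algebras $\h\to\FF$, we write $Y((\pi))_\chi$ for the space $Y((\pi))$ with $x\in\h$ acting as $x+\chi(x)$. Cohomology of $\h$ is computed with $\FF$-multilinear cochains.

\begin{thm} Suppose that $U(L)$ is coherent and that $\h$ is finitely generated over $\FF$. If $H^i(\h,Y((\pi))_\chi)$ vanishes for all $L$-modules $Y$ when $i=0$ and $i=1$, then it vanishes for all $Y$ and all $i$.
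\end{thm}
\begin{proof} Write $U=U(L)$. Choose a finite extension $F\subset\FF$ of $k(\pi)$ such that $L_F$ contains a finite generating set of $\h$ on which $\chi$ takes values in $F$. Let $\h_0$ be the $F$-subalgebra that this set generates, so that $\h=\FF\otimes_F\h_0$. The induced module
\[N:=(F\otimes U)\otimes_{U(\h_0)}F_{-\chi}\]
is finitely presented over $F\otimes U$, and Shapiro's Lemma gives
\[H^i(\h,Y((\pi))_\chi)=H^i(\h_0,Y((\pi))_\chi)\cong\Ext^i_{F\otimes U}(N,Y((\pi))).\]

The field $F$ is the function field of a smooth projective curve, and $K$ is its completion at a point. By the Riemann--Roch Theorem there is a non-constant $s\in F$ whose only pole is this point. Then $F\otimes_{k(s)}k((s^{-1}))=K$, and $\cO$ is free of finite rank over $k[[s^{-1}]]$. Using the trace form of $F/k(s)$, we obtain isomorphisms of $F\otimes U$-modules
\[Y((\pi))\cong F\otimes_{k(s)}Y((s^{-1}))\cong\Hom_{k(s)}(F,Y((s^{-1}))).\]
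The module $N$ is finitely presented over $k(s)\otimes U$. Clearing denominators, we find a finitely presented $U[s]$-module $M$ with $k(s)\otimes_{k[s]}M\cong N$. Hence
\[H^i(\h,Y((\pi))_\chi)\cong\Ext^i_{k(s)\otimes U}(N,Y((s^{-1})))\cong\Ext^i_{U[s]}(M,Y((s^{-1}))),\]
and we may apply Proposition \ref{HigherExt}.
\end{proof}

\section{Frames}\label{Frames}
In this section $L$ is a Lie algebra of finite rank. We fix an integer $m$ and an identity \eqref{Id} for $L$, as in Proposition \ref{Count}(c). Being multilinear, the identity also holds in $L_\FF$.

\subsection{Small elements and frames}\label{FrameDef}
We call an element of $L_K$ \emph{small} if it lies in $\pi\cO\otimes L$. A small element $x$ sends $Y[[\pi]]$ into $\pi Y[[\pi]]$. Therefore $c+x$ acts bijectively on $Y((\pi))$ for every $c\in k^\times$.

\begin{defn} Let $e_1,\ldots,e_\ell,f_1,\ldots,f_\ell$ be small elements of $L_\FF$, and let $\h$ be the $\FF$-subalgebra generated by the finite family
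\begin{equation}\label{Gens}
e_i,\quad[e_i,e_j],\quad[f_i,f_j],\quad[e_i,f_j]\qquad(1\le i,j\le\ell).
\end{equation}
These elements, together with characters $\chi_1,\ldots,\chi_\ell$ of $\h$, form a \emph{frame of size $\ell$} if for each $i$
\be
\item $\chi_i$ takes the value $1$ on $h_i:=[e_i,f_i]$ and vanishes on every other member of the family \eqref{Gens}, and
\item $H^1(\h,k((\pi))_{\chi_i})\ne0$, where $k$ is the trivial $L$-module.
\ee
\end{defn}

Given a frame, let $\h^\circ$ be the Lie algebra generated by \eqref{Gens} over $k$. It consists of small elements, and each $\chi_i$ maps it to $k$. For $S\subset\{1,\ldots,\ell\}$ we write $\chi_S:=\sum_{i\in S}\chi_i$.

\subsection{Defining systems}\label{DefSys}
Fix a frame of size $\ell$, pairwise disjoint non-empty subsets $S_1,\ldots,S_N$ of $\{1,\ldots,\ell\}$, and $L$-modules $Y_1,\ldots,Y_N$. For $1\le i\le j\le N$ put
\[Y_{ij}:=Y_i\otimes\cdots\otimes Y_j,\qquad\alpha_{ij}:=\chi_{S_i\cup\cdots\cup S_j},\qquad T_{ij}:=Y_{ij}((\pi))_{\alpha_{ij}}.\]
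We say that $T_{ij}$ has \emph{length} $j-i+1$. The sum $T:=\bigoplus_{i\le j}T_{ij}$ is a nilpotent associative $K$-algebra, in which the product $T_{il}\times T_{l+1,j}\to T_{ij}$ is induced by the tensor product and all other products are zero. The Lie algebra $\h$ acts on $T$ by derivations.

Choose $n_j\in S_j$ for each $j$, and let $z:=\sum_jh_{n_j}$. This element is small and $\alpha_{ij}(z)=j-i+1$, so $z$ acts bijectively on each $T_{ij}$. In particular, any $1$-cochain with values in $T_{ij}$ can be made to vanish on $z$ by subtracting a coboundary.

\begin{defn} A \emph{defining system} is an $\FF$-linear map $\rho=(\rho_{ij})\colon\h\to T$ such that $\rho(z)=0$, each $\rho_{jj}$ is non-zero, and
\begin{equation}\label{MC}
\rho([x,y])=x\cdot\rho(y)-y\cdot\rho(x)+[\rho(x),\rho(y)]\quad\text{for all }x,y\in\h.
\end{equation}
\end{defn}

Equation \eqref{MC} says that $x\mapsto(x,\rho(x))$ is a Lie homomorphism $\h\to\h\ltimes T$.

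\begin{lem} If $H^1(\h,T_{jj})\ne0$ for all $j$ and $H^2(\h,T_{ij})=0$ for all $i<j$, then a defining system exists.
\end{lem}
\begin{proof} Let $T^{\ge n}$ be the sum of the $T_{ij}$ of length at least $n$. Choose non-zero cocycles $\rho_{jj}$ that vanish on $z$. Their sum satisfies \eqref{MC} modulo $T^{\ge2}$.

Suppose that $\rho$ vanishes on $z$ and satisfies \eqref{MC} modulo $T^{\ge n}$, where $n\ge2$. Let $\omega(x,y)$ be the component of length $n$ of the right hand side of \eqref{MC} minus the left hand side. Since $[T,T^{\ge n}]\subset T^{\ge n+1}$, the Jacobi identity in $\h\ltimes T$ shows that $\omega$ is a $2$-cocycle. By hypothesis $\omega=d\eta$ for a $1$-cochain $\eta$ with values of length $n$, and we may assume that $\eta(z)=0$. Then $\rho-\eta$ satisfies \eqref{MC} modulo $T^{\ge n+1}$. The process terminates because $T^{\ge N+1}=0$.
\end{proof}

\subsection{Reduction modulo $\pi$}\label{Reduce}
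\begin{prop} If a defining system exists, then the set $S:=S_1\cup\cdots\cup S_N$ has fewer than $m$ elements.
\end{prop}
\begin{proof} We begin by choosing a lattice in $T$. Let $v_{ij}\in\mathbb{Z}\cup\{\infty\}$ be the least $\pi$-adic valuation of $\rho_{ij}(x)$, as $x$ runs over the family \eqref{Gens}. Each $v_{jj}$ is finite, since $\rho_{jj}$ is a non-zero cocycle. Let $w_{ij}\in\mathbb{Z}$ be the minimum of $v_{i_1j_1}+\cdots+v_{i_pj_p}$ over all partitions of the integer interval $[i,j]$ into consecutive intervals $[i_1,j_1],\ldots,[i_p,j_p]$. Then $w_{ij}\le v_{ij}$ and $w_{ij}\le w_{il}+w_{l+1,j}$. Hence
\[T^\circ:=\bigoplus_{i\le j}\pi^{w_{ij}}Y_{ij}[[\pi]]\]
is an $\h^\circ$-stable subring of $T$ that contains the values of $\rho$ on \eqref{Gens}. By \eqref{MC} it contains $\rho(\h^\circ)$.

Write $\overline{T}=T^\circ/\pi T^\circ=\bigoplus\overline{T}_{ij}$. Every $x\in\h^\circ$ is small, so it acts on $\overline{T}_{ij}$ as the scalar $\alpha_{ij}(x)\in k$. Let $(\lambda_1,\ldots,\lambda_N)\in k^N$ act on $\overline{T}_{ij}$ as $\lambda_i+\cdots+\lambda_j$. We obtain a homomorphism of $k$-Lie algebras
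\[\theta\colon\h^\circ\to k^N\ltimes\overline{T},\qquad x\mapsto\big((\alpha_{11}(x),\ldots,\alpha_{NN}(x)),\,\overline{\rho(x)}\big).\]
Let $\fr{q}$ be its image. It contains $\theta(z)=((1,\ldots,1),0)$, whose adjoint action is diagonalisable with kernel $k^N$. So $\fr{q}$ contains the $k^N$-component of each of its elements. Applying this to the $\theta(h_{n_j})$ shows that $k^N\subset\fr{q}$. The $\overline{T}_{ij}$ are weight spaces for $k^N$ with distinct non-zero weights, so $\overline{\rho_{ij}(x)}\in\fr{q}$ for all $x\in\h^\circ$ and all $i\le j$.

Next we find a non-zero element of $\fr{q}\cap\overline{T}_{1N}$. Choose a partition $[i_1,j_1],\ldots,[i_p,j_p]$ of $[1,N]$ that attains the minimum $w_{1N}$. For each $a$, let $u_a$ be a value of $\rho_{i_aj_a}$ on \eqref{Gens} of valuation $v_{i_aj_a}$. Products in the wrong order vanish in $T$, so
\[[\cdots[[u_1,u_2],u_3],\ldots,u_p]=u_1u_2\cdots u_p.\]
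The tensor product of the leading coefficients of the $u_a$ is non-zero, so this element has valuation exactly $w_{1N}$. Its image $u$ in $\overline{T}_{1N}$ is therefore non-zero, and it lies in $\fr{q}$. Write $u=\theta(y)$ with $y\in\h^\circ$. Since $\overline{T}$ annihilates $\overline{T}_{1N}$ on both sides,
\[[\theta(x),u]=\chi_S(x)u\quad\text{for all }x\in\h^\circ.\]

Now suppose that $S$ contains distinct elements $r_1,\ldots,r_m$. Choose a pairing $\Pi_0$ with $c_{\Pi_0}\ne0$. In \eqref{Id}, substitute $(e_{r_l},f_{r_l})$ for the two variables indexed by the $l$-th pair of $\Pi_0$, for each $l$. All the brackets $[y_a,y_b]$ then lie in $\h^\circ$, so we may apply $\theta$ to get
\[\sum_\Pi c_\Pi\prod_{(a,b)\in\Pi}\chi_S([y_a,y_b])\cdot u=0.\]
By Definition \ref{FrameDef}(a), the product is $1$ for $\Pi=\Pi_0$ and is $0$ otherwise. Hence $c_{\Pi_0}u=0$, a contradiction.
\end{proof}

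\subsection{Bounding the size of a frame}\label{NoFrames}
\begin{thm} If $U(L)$ is coherent, then the sizes of the frames in $L_\FF$ are bounded.
\end{thm}
\begin{proof} Consider a frame of size $\ell$. Call a non-empty set $S\subset\{1,\ldots,\ell\}$ \emph{active} if $H^1(\h,Y((\pi))_{\chi_S})\ne0$ for some $L$-module $Y$. We make three observations.
\begin{enumerate}[(i)]
\item Every singleton is active, by Definition \ref{FrameDef}(b).
\item Every active set has fewer than $m$ elements. This is the case $N=1$ of Lemma \ref{DefSys} and Proposition \ref{Reduce}.
\item If $S$ is non-empty and not active, then $H^2(\h,Y((\pi))_{\chi_S})=0$ for all $Y$. Indeed, $h_i$ acts bijectively on this module for $i\in S$, so $H^0$ vanishes as well as $H^1$, and Theorem \ref{Vanish} applies.
\end{enumerate}
Suppose that $\ell$ is sufficiently large in terms of $m$. By (ii) and Ramsey's Theorem, applied in turn to subsets of each size less than $m$, there is a set $\Sigma\subset\{1,\ldots,\ell\}$ with $m^2$ elements such that whether a subset of $\Sigma$ is active depends only on its size. Let $d$ be the largest size of an active subset of $\Sigma$. Then $1\le d<m$ by (i) and (ii).

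Choose disjoint subsets $S_1,\ldots,S_m$ of $\Sigma$, each of size $d$. They are active, so we can choose modules $Y_1,\ldots,Y_m$ such that $H^1(\h,T_{jj})\ne0$ for all $j$. For $i<j$ the set $S_i\cup\cdots\cup S_j$ has more than $d$ elements, so $H^2(\h,T_{ij})=0$ by (iii). By Lemma \ref{DefSys} there is a defining system. Proposition \ref{Reduce} now gives $md<m$, a contradiction.
\end{proof}

\section{Maps to simple linearly compact Lie algebras}\label{Simple}

\subsection{Cartan's list}\label{Models}
Let $\mathsf{W}_n=\bigoplus_ik[[t_1,\ldots,t_n]]\partial_i$. Let $\mathsf{S}_n$ (for $n\ge2$) and $\mathsf{H}_n$ (for $n=2l\ge2$) be the subalgebras that annihilate the forms $dt_1\wedge\cdots\wedge dt_n$ and $\sum_{i\le l}dt_i\wedge dt_{l+i}$, respectively. Let $\mathsf{K}_n$ (for $n=2l+1\ge3$) consist of the fields that multiply the form
\[dt_n+\sum_{i\le l}(t_i\,dt_{l+i}-t_{l+i}\,dt_i)\]
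by a function.

By a \emph{model} we mean a Lie algebra $\p$ that is either one of these, or is finite dimensional and simple over $k$. For $d\ge0$, let $\p_d$ consist of the fields in $\p$ with coefficients in $(t_1,\ldots,t_n)^{d+1}$ in the first case, and let $\p_d=0$ in the second. Note that $[\p,\p_{d+1}]\subset\p_d$. For a commutative $k$-algebra $R$ we put
\[\p(R):=\varprojlim R\otimes\p/\p_d,\]
with the topology defined by the kernels $\p_d(R)$ of the projections. When $\p\subset\mathsf{W}_n$, this is the Lie algebra of fields with coefficients in $R[[t_1,\ldots,t_n]]$ that satisfy the same condition as before. The words `closed', `dense' and `continuous', when applied to $\p(R)$, always refer to this topology. If $E$ is a field then $\p(E)$ is linearly compact over $E$.

We quote the following form of Cartan's classification; see \cite{Gui}, or the introduction to \cite{CK1} together with \cite[\S1]{CK2} for the ground field.

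\begin{thm} Let $E\supset k$ be algebraically closed, and let $\fr{g}$ be an infinite dimensional linearly compact Lie algebra over $E$. Suppose that $\fr{g}$ has an open maximal subalgebra that contains no non-zero ideal of $\fr{g}$. Then the closure of $[\fr{g},\fr{g}]$ is isomorphic to $\p(E)$ for an infinite dimensional model $\p$.
\end{thm}

We also need three standard properties of a model $\p$. Here $E\supset k$ is any field.
\begin{enumerate}[(P1)]
\item $\p(E)$ is non-abelian and has no closed ideals other than $0$ and itself. Every continuous $E$-linear automorphism of $\p(E)$ preserves $\p_0(E)$.
\item There is an integer $d_0$ such that every $E$-subalgebra of $\p(E)$ that maps onto $\p(E)/\p_{d_0}(E)$ is dense.
\item There are $e,f,h\in\p$ with $[e,f]=h$ and $[h,e]=e$, such that $e$ and $h$ normalise $\p_2$ and are linearly independent modulo $\p_2$.
\end{enumerate}
All three are clear when $\p$ is finite dimensional. In the other cases (P1) reduces by extension of scalars to the case of an algebraically closed field, for which see \cite{Rud} or \cite{CK1}. For (P2), recall that $\p$ is the completion of a graded Lie algebra which is generated by its components of degree at most $2$ \cite{Kac}; here each $t_i$ has degree $1$, except that $t_n$ has degree $2$ in $\mathsf{K}_n$. A subalgebra whose leading terms include these components is dense. For (P3), take $e=t^2\partial$, $h=t\partial$ and $f=-\frac12\partial$ in $\mathsf{W}_1$, and use a copy of $\fr{sl}_2$ consisting of linear vector fields in the remaining cases.

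\subsection{Differential algebras}\label{DiffAlg}
The next result is standard in differential algebra (compare \cite{Kol}), and we include the short proof.

\begin{lem} Let $R$ be a commutative domain over $k$ with commuting $k$-linear derivations $\partial_1,\ldots,\partial_n$. Suppose that $R$ is generated as a $k$-algebra by finitely many elements and their iterated derivatives. Then there is a non-zero $g\in R$ such that $R[1/g]$ is a polynomial ring, possibly in infinitely many variables, over a finitely generated $k$-algebra.
\end{lem}
\begin{proof} Write the generators as $y_\nu=\partial^\alpha y_j$, where $\nu=(\alpha,j)$, and put $\nu+\gamma=(\alpha+\gamma,j)$. Order the indices first by $|\alpha|$ and then lexicographically. This order is preserved by adding $\gamma$, and each index has finitely many predecessors. Let $R_{<\nu}$ be the subalgebra generated by the $y_{\nu'}$ with $\nu'<\nu$, and call $\nu$ \emph{dependent} if $y_\nu$ is algebraic over $R_{<\nu}$.

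Suppose that $\nu$ is dependent. Let $P\in R_{<\nu}[X]$ be a non-zero polynomial of least degree with $P(y_\nu)=0$, and put $g_\nu=P'(y_\nu)\ne0$. Differentiating the equation $P(y_\nu)=0$ repeatedly gives
\[g_\nu\,y_{\nu+\gamma}\in R_{<\nu+\gamma}\quad\text{for all }\gamma\ne0.\]
By Dickson's Lemma there are dependent indices $\nu_1,\ldots,\nu_p$ such that every dependent index has the form $\nu_a+\gamma$. Let $g=\prod g_{\nu_a}$. If $\nu$ exceeds all the $\nu_a$, then $y_\nu$ is either transcendental over $R_{<\nu}[1/g]$ or belongs to it. The result follows.
\end{proof}

\subsection{Specialising to a curve}\label{Curve}
Until the end of \S\ref{Approx} we make the following assumptions:
\begin{itemize}
\item $L$ is a finitely generated Lie algebra over $k$,
\item $\p$ is a model, $n=\dim\p/\p_0$, and $E\supset k$ is a field,
\item $\psi\colon L\to\p(E)$ is a homomorphism of $k$-Lie algebras such that $E\psi(L)$ is dense and $\psi(L)$ is infinite dimensional over $k$.
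\end{itemize}
For any homomorphism $\varphi\colon L\to\p(R)$, we write $\overline{\varphi}\colon L\to R^n$ for its reduction modulo $\p_0(R)$.

\begin{prop} There are a smooth irreducible affine curve $\Spec R$ over $k$, a homomorphism $\varphi\colon L\to\p(R)$ and elements $x_0,\ldots,x_n\in L$ such that
\be
\item $\varphi(L)$ spans $\p(R)/\p_{d_0}(R)$ over $R$;
\item $\overline{\varphi}(x_1),\ldots,\overline{\varphi}(x_n)$ is a basis of $R^n$, and $\overline{\varphi}(x_0)=\sum_i\beta_i\overline{\varphi}(x_i)$ with $\beta_1\in R\setminus k$.
\ee
\end{prop}
\begin{proof} We first construct a domain $R'$ satisfying the conclusion of Lemma \ref{DiffAlg}, a $k$-algebra map $R'\to E$, and a lift $\Psi\colon L\to\p(R')$ of $\psi$ such that $\overline{\Psi}(L)$ is infinite dimensional over $k$. If $\p$ is finite dimensional, let $R'\subset E$ be generated by the coordinates of the images of finitely many generators of $L$, and let $\Psi=\psi$.

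Otherwise, let $R'\subset E[[t_1,\ldots,t_n]]$ be the $k$-algebra generated by the $t_i$ and by all derivatives of the coefficients of the images of the generators. It contains the coefficients of $\psi(x)$ for every $x\in L$, and Lemma \ref{DiffAlg} applies to it. Take new variables $u=(u_1,\ldots,u_n)$ and let $\tau_t(u)=t+u$, except that for $\mathsf{K}_n$ we add $\sum_{i\le l}(t_{l+i}u_i-t_iu_{l+i})$ to the last coordinate. This is an affine map in $u$ of determinant $1$ which preserves the form defining $\p$. Let $\Psi(x)$ be the pullback $\tau_t^*\psi(x)$, viewed as a vector field in $u$. By Taylor's formula its coefficients lie in $R'[[u]]$, so $\Psi$ is a homomorphism $L\to\p(R')$. Setting $t=0$ recovers $\psi$. Setting $u=0$ gives the vector of coefficients of $\psi(x)$ multiplied by an invertible matrix. So $\overline{\Psi}$ and $\psi$ have the same kernel, as required.

Since $E\psi(L)$ is dense, some elements of $L$ map under $\psi$ to a basis modulo $\p_{d_0}(E)$. The corresponding determinant $\delta\in R'$ for $\Psi$ is non-zero, because its image in $E$ is non-zero. Similarly there are $x_1,\ldots,x_n\in L$ such that the $\overline{\Psi}(x_i)$ have non-zero determinant $\delta'$. Choose $x_0\in L$ such that $\overline{\Psi}(x_0)$ is not in their $k$-span. After renumbering, its first coordinate $\beta\in R'[1/\delta']$ with respect to them does not lie in $k$.

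Write $R'[1/g]$ as a polynomial ring over a finitely generated algebra. The elements $\delta$, $\delta'$ and $\delta'\beta$ involve only finitely many of the variables. So $R'[1/g\delta\delta']$ is a polynomial ring over a finitely generated domain $R_0$ that contains $\beta$. Map it to $R_0$ by sending the variables to zero. As $k$ is algebraically closed, $\beta$ is a non-constant function on $\Spec R_0$, and it remains non-constant on some irreducible curve in this variety. Let $\Spec R$ be the normalisation of that curve, and let $\varphi$ be the image of $\Psi$. Since $\delta$ and $\delta'$ become units in $R$, both (a) and (b) hold.
\end{proof}

\subsection{Independent points}\label{Indep}
Let $F$ be the field of fractions of $R$, and let $P$ be any closed point of the smooth projective curve with function field $F$. A uniformiser $\pi\in F$ at $P$ gives embeddings $F\subset\FF\subset K$. For each positive integer $c$, the substitution $\pi\mapsto c\pi$ is an isometric automorphism $\sigma_c$ of $K$ that preserves $\FF$. Let
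\[\varphi_c\colon L_K\to\p(K)\]
be the $K$-linear extension of $\sigma_c\circ\varphi\colon L\to\p(K)$. It maps $L_\FF$ into $\p(\FF)$.

\begin{lem}
\be
\item For every $\ell$, the map $\Theta=(\varphi_1,\ldots,\varphi_\ell)\colon L_K\to\p(K)^\ell$ has dense image.
\item The point $P$ can be chosen so that $\overline{\varphi}(L)$ is unbounded in $K^n$ for the $\pi$-adic norm.
\ee
\end{lem}
\begin{proof} (a) Each $\varphi_c$ has dense image, by Proposition \ref{Curve}(a) and (P2). The subspace $\varphi_c^{-1}(\p_0(K))$ contains exactly one element of the form $x_0-\sum_i\lambda_ix_i$, namely the one with $\lambda_i=\sigma_c(\beta_i)$. Because $\beta_1\notin k$ and $k$ has characteristic zero, the series $\sigma_c(\beta_1)$ are pairwise distinct. So these subspaces are pairwise distinct. By (P1), no two of the $\varphi_c$ differ by a continuous automorphism of $\p(K)$.

We now use Goursat's argument, by induction on $\ell$. Let $\fr{q}$ be the closure of the image of $\Theta$. It is linearly compact, so it projects onto $\p(K)^{\ell-1}$ and onto the last factor. Its intersection with the last factor is a closed ideal of that factor. If this ideal is non-zero, we are done by (P1). Otherwise $\fr{q}$ is the graph of a continuous surjective homomorphism $\p(K)^{\ell-1}\to\p(K)$. The images of the $\ell-1$ factors are closed ideals that commute with each other. So one factor maps isomorphically and the others map to zero. Then $\varphi_\ell$ differs from an earlier $\varphi_c$ by a continuous automorphism, which we have excluded.

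(b) By (a), for any choice of $P$ the map $L_K\to(K^n)^\ell$ induced by $\Theta$ is surjective. It factors through $K\otimes(L/\ker\overline{\varphi})$. Since $\ell$ is arbitrary, $\overline{\varphi}(L)\subset R^n$ is infinite dimensional over $k$. Only finitely many points of the projective curve lie outside $\Spec R$, and the elements of $R$ with poles of bounded order at these points form a finite dimensional space. So one of these points will do.
\end{proof}

\subsection{Approximation by small elements}\label{Approx}
We fix $P$ as in Lemma \ref{Indep}(b).

\begin{prop} For all $\ell$ and $d$, every element of $(\FF\otimes\p/\p_d)^\ell$ is the image under $\Theta$ of a small element of $L_\FF$.
\end{prop}
\begin{proof} Let $\Lambda_d$ be the image of $\cO\otimes L$ in the finite dimensional $K$-vector space $V_d:=(K\otimes\p/\p_d)^\ell$, and let $D_d$ be the largest $K$-subspace of $V_d$ contained in $\Lambda_d$. A torsion-free module of finite rank over a complete discrete valuation ring is the direct sum of a free module and a divisible module \cite{Kap}. So $\Lambda_d/D_d$ is finitely generated over $\cO$.

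The map $\Lambda_{d+1}\to\Lambda_d$ is surjective. Hence the quotient of $\Lambda_d$ by the image of $D_{d+1}$ is finitely generated, and so it contains no non-zero $K$-subspace. Thus $D_{d+1}\to D_d$ is surjective, and $D:=\varprojlim D_d$ is a closed subspace of $\p(K)^\ell$ that maps onto every $D_d$.

For $x\in L$, the operator $\ad\Theta(x)$ induces a $K$-linear map $V_{d+1}\to V_d$. It sends $\Lambda_{d+1}$ into $\Lambda_d$, and therefore sends $D_{d+1}$ into $D_d$. So $D$ is normalised by $\Theta(L)$, and it is an ideal by Lemma \ref{Indep}(a).

The projection of $\Lambda_0$ to the $c$-th factor contains $\sigma_c\overline{\varphi}(L)$, so it is not finitely generated. Hence the projections of $D_0$ and of $D$ to every factor are non-zero. As $\p(K)$ has trivial centre, the ideal $D$ meets every factor non-trivially. By (P1) it is all of $\p(K)^\ell$.

It follows that $\Lambda_d=V_d$, and so $\pi\Lambda_d=V_d$. Thus a given $v\in(\FF\otimes\p/\p_d)^\ell$ is the image of an element of $\pi\cO\otimes L'$ for some finite dimensional subspace $L'\subset L$. The preimage of $v$ in $K\otimes L'$ is an affine subspace defined over $\FF$, so its $\FF$-points are $\pi$-adically dense in it. Since $\pi\cO\otimes L'$ is $\pi$-adically open, it contains one of these $\FF$-points.
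\end{proof}

\begin{cor} There are frames of every size in $L_\FF$.
\end{cor}
\begin{proof} Let $e,f,h$ be as in (P3). By the Proposition, there are small elements $e_i,f_i\in L_\FF$ such that
\[\varphi_j(e_i)\equiv\delta_{ij}e\quad\text{and}\quad\varphi_j(f_i)\equiv\delta_{ij}f\pmod{\p_3(K)}\qquad(1\le i,j\le\ell).\]
Recall that $[\p,\p_3]\subset\p_2$. So modulo $\p_2(K)$, the map $\varphi_j$ sends $e_j$ to $e$, sends $[e_j,f_j]$ to $h$, and kills the other members of the family \eqref{Gens}. By (P3), $\FF h+\FF e+\p_2(K)$ is an $\FF$-Lie algebra in which $\p_2(K)$ is an ideal. Hence there are unique $\FF$-linear maps $\chi_j,\eta_j\colon\h\to\FF$ with
\[\varphi_j(x)\equiv\chi_j(x)h+\eta_j(x)e\pmod{\p_2(K)}.\]
The relation $[h,e]=e$ shows that $\chi_j$ is a character and that
\[\eta_j([x,y])=\chi_j(x)\eta_j(y)-\chi_j(y)\eta_j(x).\]
So $\eta_j$ is a cocycle with values in $k((\pi))_{\chi_j}$. The coboundaries are the multiples of $\chi_j$, and $\eta_j$ is not one of these because $\eta_j(e_j)=1$ and $\chi_j(e_j)=0$. Both conditions of Definition \ref{FrameDef} therefore hold.
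\end{proof}

\subsection{Finiteness of dense images}\label{Dense}
Corollary \ref{Approx} and Theorem \ref{NoFrames} together give the following

\begin{thm} Let $L$ be a finitely generated Lie algebra of finite rank such that $U(L)$ is coherent. Let $\p$ be a model, let $E\supset k$ be a field, and let $\psi\colon L\to\p(E)$ be a homomorphism such that $E\psi(L)$ is dense. Then $\psi(L)$ is finite dimensional over $k$. In particular, $\p$ is finite dimensional.
\end{thm}

\section{Proofs of the main results}\label{Proofs}

\subsection{Subalgebras of finite codimension}\label{Subalg}
\begin{thm} Let $L$ be a finitely generated Lie algebra of finite rank such that $U(L)$ is coherent. Let $E\supset k$ be a field, and let $\m$ be an $E$-subalgebra of finite codimension in $L_E$. Then $L\cap\m$ has finite codimension in $L$.
\end{thm}
\begin{proof} We may assume that $E$ is algebraically closed. We argue by induction on $\dim_EL_E/\m$, for all $L$ simultaneously. There is nothing to prove if $\m=L_E$, so let $\m_0$ be a maximal proper subalgebra containing $\m$, and define
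\[\m_{i+1}:=\{x\in\m_i:[x,L_E]\subset\m_i\}.\]
Each $\m_i$ is an ideal of $\m_0$, and $\m_i/\m_{i+1}$ embeds in $\Hom_E(L_E/\m_0,L_E/\m_i)$. So the $\m_i$ have finite codimension, and $\fr{g}:=\varprojlim L_E/\m_i$ is a linearly compact Lie algebra. The natural map $\psi\colon L_E\to\fr{g}$ has dense image, and its kernel lies in $\m_0$. The closure of $\psi(\m_0)$ is an open maximal subalgebra of $\fr{g}$. An ideal of $\fr{g}$ contained in it lies in the closure of every $\psi(\m_i)$, and is therefore zero.

Suppose that $\fr{g}$ is infinite dimensional. By Theorem \ref{Models}, $\psi([L,L])$ spans a dense subalgebra of $\p(E)$ for an infinite dimensional model $\p$. Since $[L,L]$ is finitely generated by Corollary \ref{FinCodim}, this contradicts Theorem \ref{Dense}.

Thus $\fr{g}$ is finite dimensional. Its quotient by its soluble radical $\fr{r}$ is a product of simple Lie algebras, each of which is $\p(E)$ for some model $\p$. By Theorem \ref{Dense}, the kernel of $L\to\fr{g}/\fr{r}$ has finite codimension in $L$. This kernel is finitely generated by Theorem \ref{FinCodim}, so its image in $\fr{r}$ is finite dimensional over $k$ by Corollary \ref{FinCodim}.

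Hence $I:=L\cap\ker\psi$ is an ideal of finite codimension in $L$, and it is finitely generated by Theorem \ref{FinCodim}. Because $I_E\subset\m_0$, the codimension of $\m\cap I_E$ in $I_E$ is at most $\dim_E\m_0/\m$, which is less than $\dim_EL_E/\m$. By induction $I\cap\m$ has finite codimension in $I$, and therefore in $L$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}
Let $k$ be any field of characteristic zero. One implication is Lemma \ref{Basic}(a). For the other, note that finite rank is preserved by passing to subalgebras and by extending scalars. So by Lemma \ref{Basic}(b) and (c) we may assume that $k$ is algebraically closed, that $L$ is finitely generated and that $U(L)$ is coherent. Suppose for a contradiction that $L$ is infinite dimensional. Embed it in a Lie--Rinehart algebra $\G$ over $A$ which is a finitely generated $A$-module.

Call an ideal $\fr{a}$ of $A$ \emph{stable} if it is preserved by $\G$. Then $\fr{a}\G$ is a Lie ideal, and $\G/\fr{a}\G$ is a Lie--Rinehart algebra over $A/\fr{a}$. Consider the stable ideals $\fr{a}$ for which $L\cap\fr{a}\G$ has infinite codimension in $L$. This set contains $0$. It is closed under unions of chains, since ideals of finite codimension in $L$ are finitely generated by Theorem \ref{FinCodim}. Let $\fr{a}$ be a maximal member, put $A'=A/\fr{a}$ and $\G'=\G/\fr{a}\G$, and let $L'$ be the image of $L$ in $\G'$. Then $L'$ is infinite dimensional and has the following properties.
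\begin{enumerate}[(i)]
\item If $\fr{b}$ is a non-zero stable ideal of $A'$, then $L'\cap\fr{b}\G'$ is an ideal of finite codimension in $L'$. This holds by the maximality of $\fr{a}$.
\item Every ideal of finite codimension in $L'$ is finitely generated and is not soluble. This follows from Theorem \ref{FinCodim} and Corollary \ref{FinCodim}, applied to its preimage in $L$.
\end{enumerate}

We first show that $A'$ is a domain. Its nilradical $\fr{n}$ is stable, because the characteristic is zero. If $\fr{n}\ne0$, then $L'\cap\fr{n}\G'$ has finite codimension and is finitely generated. It is then nilpotent by Proposition \ref{Count}(b), contrary to (ii). So $A'$ is reduced. In a reduced ring annihilators are preserved by every derivation $x$: if $bc=0$ then $x(b)c^2=0$, and so $x(b)c=0$. Now suppose that $c\ne0$ is a zero-divisor. Then $\fr{b}=\Ann(c)$ and $\fr{c}=\Ann(\fr{b})$ are non-zero stable ideals, and
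\[[\fr{b}\G',\fr{c}\G']\subset\fr{b}\fr{c}\G'=0.\]
So $L'\cap\fr{b}\G'\cap\fr{c}\G'$ is an abelian ideal of finite codimension, again contrary to (ii).

Let $E$ be the field of fractions of $A'$. Then $\G'':=E\otimes_{A'}\G'$ is a Lie--Rinehart algebra over $E$, of finite dimension over $E$. Let $\m$ be the kernel of the $E$-linear map $L_E\to\G''$. If $X=\sum a_ix_i$ and $Y=\sum b_jy_j$ in $\G''$, with $a_i,b_j\in E$ and $x_i,y_j\in L'$, then
\[\sum_{i,j}a_ib_j[x_i,y_j]=[X,Y]-\sum_jX(b_j)y_j+\sum_iY(a_i)x_i.\]
The right hand side vanishes when $X=Y=0$. Hence $\m$ is a subalgebra of $L_E$, and it has finite codimension. By Theorem \ref{Subalg}, $L\cap\m$ has finite codimension in $L$. In other words, $L'\cap\mathcal{T}$ has finite codimension in $L'$, where the Lie ideal $\mathcal{T}:=\ker(\G'\to\G'')$ is the torsion submodule of $\G'$.

Since $\G'$ is finitely generated, some non-zero element of $A'$ multiplies it into a free submodule. This element kills $\mathcal{T}$, so $\fr{b}:=\Ann(\mathcal{T})$ is non-zero. Let $b\in\fr{b}$, $x\in\G'$ and $y\in\mathcal{T}$. Then $x(b)y=[x,by]-b[x,y]=0$, so $\fr{b}$ is stable. Moreover $y$ acts on $A'$ by zero, because $\Der_k(A')$ is torsion-free, and so $[y,bx]=b[y,x]=0$. Therefore $L'\cap\mathcal{T}\cap\fr{b}\G'$ is an abelian ideal of $L'$. It has finite codimension by (i), and this contradicts (ii). \qed

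\subsection{The corollaries}
Here $k$ is again any field of characteristic zero.

\begin{proof}[Proof of Corollary \ref{Witt}] Each of the three Lie algebras contains a copy of $t^2k[t]\partial$. This has finite rank, is infinite dimensional, and is generated by $t^2\partial$ and $t^3\partial$. Now apply Theorem \ref{Main} and Lemma \ref{Basic}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Noeth}] By the Poincar\'e--Birkhoff--Witt Theorem, $L\cap U(L)H=H$ for every subalgebra $H$. So if $U(L)$ is Noetherian, then $L$ satisfies the ascending chain condition on subalgebras and is finitely generated. A Noetherian ring is coherent, so $L$ is also locally finite by Theorem \ref{Main}.
\end{proof}

\end{document}
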